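\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\st}{\mathsf{st}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\yes}{\textup{\textsc{yes}}}
\newcommand{\no}{\textup{\textsc{no}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathsf{y}}}
\newcommand{\Dno}{\mathcal{D}_{\mathsf{n}}}
\newcommand{\nuy}{\nu_{\mathsf{y}}}
\newcommand{\nun}{\nu_{\mathsf{n}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ex}{\mathbb{E}}
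\DeclareMathOperator{\Prob}{\mathbb{P}}

\title{Near-Optimal Bounds for Sublinear Metric Steiner Tree\\ with Any Number of Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many distance queries are needed to estimate the cost of a minimum Steiner tree on $k$ terminals in an $n$-point metric. We prove that for every fixed $\eta\in(0,1)$ and all $2/\eta<k\le n/2$, a $(2-\eta)$-estimate requires $\Omega(n+k\sqrt n/\log^2 n)$ queries. For $k=\Theta(n)$ this is $\Omega(n^{3/2}/\log^2 n)$, which improves on the recent bounds $\widetilde\Omega(n^{7/5})$ and $\Omega(n^{3/2-\eps})$. We also give a $(2-\eta_0)$-estimation algorithm, for an absolute constant $\eta_0>0$, that makes $\tO(n+k\sqrt n)$ queries. The cost of beating the factor $2$ is therefore $\widetilde\Theta(n+k\sqrt n)$.

Finally, we show that $O(n^{2-\xi})$ queries suffice for every fixed factor above $5/3$, where $\xi>0$ is an absolute constant. Every fixed factor below $5/3$ is known to require $\Omega(n^2)$ queries, so $5/3$ is the threshold for subquadratic estimation.
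\end{abstract}

\section{Introduction}

Given a metric $w$ on a set $V$ of $n$ points and a set $T\subseteq V$ of $k$ \emph{terminals}, the \emph{metric Steiner tree} problem asks for the lightest tree that contains $T$ and possibly other points of $V$. We denote its weight by $\st=\st(V,T,w)$. When the whole metric is available, $\st$ can be approximated within $\ln4+\eps$ in polynomial time~\cite{BGRS13}. In the \emph{distance-oracle} model the algorithm is given only $V$ and $T$, and it pays one query for each distance it reads. Its goal is an \emph{$\alpha$-estimate}, that is, a number between $\st$ and $\alpha\cdot\st$.

The spanning tree estimator of Czumaj and Sohler~\cite{CS09} gives a $(2+\eps)$-estimate with $\tO(k)$ queries. Factors below $2$ were first studied by Chen, Khanna and Tan~\cite{CKT23}. They proved that a factor $5/3-\eps$ costs $\Omega_\eps(n^2)$ queries, that every fixed factor below $2$ costs $\widetilde\Omega(n+k^{6/5})$, and that some factor below $2$ can be had with $\tO(n^{13/7})$. They also observed that $O(nk)$ queries give the factor $5/3$. The upper bound was lowered to $\tO(n^{5/3})$ in~\cite{MRTV25}, and Mahabadi, Tarnawski and Vakilian~\cite{MTV26} raised the lower bound to $\Omega(n^{7/5}/\log n)$. Most recently, Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV26} proved an upper bound of $\tO(n^{3/2})$ and a lower bound of $\Omega_\eps(n^{3/2-\eps})$ for every $\eps>0$.

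These results leave three gaps. The last two bounds do not match up to logarithmic factors. They are polynomially far apart when $k$ is much smaller than $n$: for $k=n^{2/3}$, they place the complexity only between about $n$ and $n^{3/2}$. And the known subquadratic algorithms for general $k$ improve on the factor $2$ only by a tiny constant.

\subsection{Our results}

Our main result is the following lower bound.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1)$ there are $c_\eta>0$ and $n_\eta$ such that the following holds whenever $n\ge n_\eta$ and $2/\eta<k\le n/2$. A randomized algorithm that returns a $(2-\eta)$-estimate with probability at least $2/3$ on every instance with $n$ points and $k$ terminals must make at least
\[
  c_\eta\Bigl(n+\frac{k\sqrt n}{\log^2 n}\Bigr)
\]
queries. This holds even if all nonzero distances lie in $\{1/k,1,2\}$.
\end{theorem}

For small $\eta$ the bound is optimal up to logarithmic factors, over its whole range of $k$.

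\begin{theorem}\label{thm:upper}
There are an absolute constant $\eta_0>0$ and an algorithm that makes $\tO(n+k\sqrt n)$ queries and returns a $(2-\eta_0)$-estimate with probability at least $2/3$.
\end{theorem}

In particular, a near-linear number of queries suffices for up to $\sqrt n$ terminals. Our third result shows that no lower bound of the form $n^{2-o(1)}$ can hold for any $\eta<1/3$.

\begin{theorem}\label{thm:threshold}
There is an absolute constant $\xi>0$ such that, for every $\eps>0$, some algorithm makes $O_\eps(n^{2-\xi})$ queries and returns a $(5/3+\eps)$-estimate with probability at least $2/3$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Factor & Lower bound & Upper bound & Reference\\
\midrule
$2-\eta$ & $\widetilde\Omega(n+k^{6/5})$ & $O(nk)$, \ $\tO(n^{5/3})$ & \cite{CKT23,MRTV25}\\
 & $\Omega(n^{7/5}/\log n)$ for $k=\Theta(n)$ & & \cite{MTV26}\\
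 & $\Omega(n^{3/2-\eps})$ for $k=\Theta(n)$ & $\tO(n^{3/2})$ & \cite{MRTV26}\\
 & $\boldsymbol{\Omega(n+k\sqrt n/\log^2n)}$ & $\boldsymbol{\tO(n+k\sqrt n)}$ & Theorems~\ref{thm:lower}, \ref{thm:upper}\\
\midrule
$5/3+\eps$ & & $\boldsymbol{O(n^{2-\xi})}$ & Theorem~\ref{thm:threshold}\\
$5/3-\eps$ & $\Omega(n^2)$ & $O(n^2)$ & \cite{CKT23}\\
\bottomrule
\end{tabular}
\caption{Query bounds for estimation below the factor $2$. In the upper part, the lower bounds hold for every fixed $\eta$, and the upper bounds other than $O(nk)$ hold for small enough $\eta$.}
\end{table}

Since $\xi$ does not depend on $\eps$, the exponent of the problem jumps at the factor $5/3$. We do not determine this exponent for factors between $5/3$ and $2-\eta_0$. It lies in $[3/2,\,2-\xi]$, and whether it equals $3/2$ throughout remains open. We have not optimized $\eta_0$ or $\xi$, and our upper bounds concern queries and not running time.

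\subsection{Overview of the proofs}

\paragraph{The hard instances.}
Each terminal carries a hidden label, and terminals with the same label nearly coincide. There are $\Theta(\sqrt n)$ rare \emph{special} labels, which account for most of the cost. They are arranged in $\Theta(n)$ public \emph{rows} of $d$ labels each, so that two labels share at most one row. A row may hide a \emph{star}: a non-terminal at distance $1$ from all its labels. Every special label has a random weight, and stars appear at a rate proportional to the product of the weights in the row. In \yes{} instances all weights are at least $1$, and stars cover almost every label. In \no{} instances almost all weights are $0$, and the cost is nearly twice as large.

\paragraph{Why the weights stay hidden.}
Finding a special label costs $\Omega(k)$ queries, and a row reveals whether it hides a star only after two of its labels have been found. An algorithm that finds $D$ labels thus sees at most $D$ of the $\Theta(\sqrt n)$ rows through any one label. The two weight distributions share their first $\log n$ moments, and this makes such a sample useless as long as $D\ll\sqrt n/\log^2n$.

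\paragraph{The algorithms.}
For Theorem~\ref{thm:upper} we express the possible savings over a spanning tree as a hitting set problem at each distance scale. A scale with $A$ clusters can either be listed with $\tO(kA)$ queries and then solved with $\tO(n)$ more, or be solved directly with $\tO(nk/A)$ queries. The two costs meet at $A=\sqrt n$. The main tool is a peeling process in which a cluster joins the hitting set as soon as examining it becomes too expensive. For Theorem~\ref{thm:threshold} we cut the instance at a random scale. Above that scale few clusters remain, and we can afford the factor $5/3$ by brute force. Below it the instance reduces to a graph of small degree, where a local greedy algorithm achieves a factor close to $\sqrt2+1/4<5/3$.

\paragraph{Comparison with earlier work.}
Hiding special terminals among tight clusters, and disguising a star as a matching, are ideas of~\cite{CKT23}. Rows of centers come from~\cite{MTV26}. Placing stars according to random weights with matching moments is the idea of~\cite{MRTV26}, where a constant number of moments is matched. Moment matching itself, with logarithmically many moments and Poisson mixtures, is standard in support size estimation~\cite{RRSS09,WY19}. Our contribution to the lower bound is a public system of rows that is independent of the weights. It bounds the exposure of every label deterministically, which lets us match $\log n$ moments and treat $k$ and $n$ separately.

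Theorem~\ref{thm:upper} shares two ideas with~\cite{MRTV26}: an implicit net of the terminals, and the observation that elements outside a cover have few incidences in total. The peeling process is adapted from the matching algorithm of~\cite{KMNT20}. Our version handles sets of unbounded size, and so avoids the removal of large sets in~\cite{MRTV26}, which costs about $n^{3/2}$ queries. Theorem~\ref{thm:threshold} uses the loss contraction of Robins and Zelikovsky~\cite{RZ05}, neighborhoods in the style of Thorup and Zwick~\cite{TZ05}, and local simulation of greedy rounds in the style of Nguyen and Onak~\cite{NO08}.

\subsection{Organization}
Section~\ref{sec:prelim} lists the known results that we use. Sections~\ref{sec:constr}--\ref{sec:proof} prove Theorem~\ref{thm:lower}. Sections~\ref{sec:upper} and~\ref{sec:threshold} prove Theorems~\ref{thm:upper} and~\ref{thm:threshold}. The three proofs can be read independently.

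\section{Preliminaries}\label{sec:prelim}

We assume that $k\ge2$ and that $n$ is large. The notation $\tO$ hides powers of $\log n$, and \emph{with high probability} means with probability $1-o(1)$. We write $B(x,\rho)$ for the closed ball in $V$, and $w(x,X)$ for the distance from a point to a set.

Let $L$ be the weight of a minimum spanning tree on $T$, so that $\st\le L\le2\,\st$. The \emph{$\tau$-components} are the components of the graph on $T$ that joins pairs at distance at most $\tau$. If $c(\tau)$ is their number, then
\begin{equation}\label{eq:mst}
  L=\int_0^\infty\bigl(c(\tau)-1\bigr)\,d\tau ,
\end{equation}
and the same formula holds in any connected weighted graph. A set of terminals with pairwise distances above $\rho$ has at most $1+2L/\rho$ members, because it has a tour of weight at most $2L$.

\begin{proposition}[\cite{CS09}]\label{prop:cs}
For every fixed $\gamma>0$, one can compute with $\tO(k)$ queries a number $\Lambda$ that satisfies $L\le\Lambda\le(1+\gamma)L$ with high probability.
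\end{proposition}

Consider a tree on the terminals and any number of copies of non-terminals, in which each copy has degree at least three. Cutting it at the terminals splits it into \emph{full components}. The tree is \emph{$\kappa$-restricted} if each full component has at most $\kappa$ leaves. In a $3$-restricted tree, every edge has a terminal end. The \emph{loss} $\ell(K)$ of a full component $K$ is the least weight of a subforest that connects each inner vertex to a leaf.

\begin{proposition}\label{prop:restricted}
The following hold in every pseudometric.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item Some $3$-restricted tree has weight at most $\frac53\st$ \textup{\cite{Zel93}}.
\item Some $\kappa$-restricted tree has weight at most $(1+1/\lfloor\log_2\kappa\rfloor)\,\st$ \textup{\cite{BD97}}.
\item The loss of a full component is at most half its weight \textup{\cite{KZ97}}.
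\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Gha22}]\label{prop:mis}
In an $N$-vertex graph of maximum degree $\Delta$, a randomized algorithm can answer whether a given vertex belongs to a maximal independent set using $\Delta^{O(1)}\log N$ adjacency-list queries. With probability $1-N^{-\Omega(1)}$ over a shared random string, the answers for all vertices agree with one maximal independent set.
\end{proposition}

\section{The hard distributions}\label{sec:constr}

Fix $\eta$, put $\delta:=\eta/8$, and fix an integer $d\ge3$ with
\begin{equation}\label{eq:d}
  100\,(2\ln d+4)\le\delta d/2 .
\end{equation}
Until the end of Section~\ref{sec:proof}, constants may depend on $\eta$. Let $P$ be a prime between $\frac12\sqrt{n/(2d)}$ and $\sqrt{n/(2d)}$. We assume for now that $dP\le k\le n/2$.

\subsection{Two laws with the same moments}

\begin{lemma}\label{lem:laws}
There are constants $c$ and $\mu$, depending only on $\delta$, with the following property. For every $J\ge2$ there are probability laws $\nuy$ on $[1,cJ^2]$ and $\nun$ on $[0,cJ^2]$ such that $\nun(\{0\})\ge1-\delta$, the first $J$ moments of the two laws agree, and their second moment is at most $\mu$.
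\end{lemma}

\begin{proof}
Let $c\ge6$, and take the nodes $1,\ c/3,\ 2c/3$ and $cj^2$ for $1\le j\le J$. For a node $x$ put $\lambda_x:=\prod_{y\ne x}y/(y-x)$, the product being over the other nodes. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
  f(0)=\sum_x\lambda_xf(x)\qquad\text{for every polynomial $f$ of degree at most $J$.}
\end{equation}
For $x=cj^2$, the factors coming from the other nodes $cl^2$ have product
\[
  \prod_{l\ne j}\frac{l^2}{|l^2-j^2|}=\frac{2\,(J!)^2}{(J-j)!\,(J+j)!}\le2
\]
in absolute value. The remaining three factors are at most $2/(cj^2)$, $1/(2j^2)$ and $2/j^2$ in absolute value, so $|\lambda_x|\le4/(cj^6)$. For $x\in\{c/3,2c/3\}$ we have $|\lambda_x|\le\frac6c\cdot2\cdot\prod_{l\ge1}\bigl(1-\frac2{3l^2}\bigr)^{-1}$, and this product converges. We can therefore choose $c$, independently of $J$, so that $\sum_{x\ne1}|\lambda_x|\le\delta$. Taking $f=1$ in \eqref{eq:lagrange} then gives $0<\lambda_1\le2$. Hence $\sum_x|\lambda_x|x^2$ is at most a constant $\mu$.

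Consider the signed measure with mass $-1$ at $0$ and mass $\lambda_x$ at each node $x$. By \eqref{eq:lagrange}, its positive and negative parts have the same total mass and the same first $J$ moments. That mass lies in $[1,1+\delta]$. Let $\nuy$ and $\nun$ be the normalized positive and negative parts.
\end{proof}

We use the lemma with $J:=\lceil\log_2n\rceil$, and we write $M:=cJ^2$ and $\alpha:=(\ln d)/P$.

\subsection{The instances}

\paragraph{The public data.}
There are $P$ \emph{ordinary labels}, and $dP$ \emph{special labels} which we identify with $[d]\times\mathbb F_P$. For $a,b\in\mathbb F_P$, the set $\{(i,a+ib):i\in[d]\}$ is a \emph{row}. Each special label lies in $P$ rows. Since $d<P$, two distinct labels lie in at most one common row. Each row $H$ owns $d$ non-terminals, its \emph{centers}, which are indexed by $\mathbb Z_d$. This uses $dP^2\le n/2$ non-terminals, and the rest are padding.

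\paragraph{The hidden data.}
Let $\nu$ be $\nuy$ or $\nun$. We draw the following.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=2.8em,itemsep=1pt]
\item Each terminal independently receives a label. Every special label has probability $1/k$, and the ordinary labels share the remaining probability equally.
\item Each special label $u$ receives an independent weight $W_u$ with law $\nu$.
\item Given the weights, each row $H$ receives an independent bit $Y_H$ with
\[
  \Prob[Y_H=1]=1-\exp\Bigl(-\alpha\prod_{u\in H}W_u\Bigr).
\]
\item Each row $H$ receives an independent uniform shift $s_H\in\mathbb Z_d$.
\end{enumerate}
If $Y_H=1$, then all labels of $H$ are \emph{attached} to its center number $s_H$. If $Y_H=0$, then the label of $H$ with first coordinate $i$ is attached to its center number $s_H+i$.

\paragraph{The metric.}
Two terminals with the same label are at distance $1/k$. A terminal is at distance $1$ from every center to which its label is attached. All other pairs of distinct points are at distance $2$. This is a metric: two nonzero distances can sum to less than $2$ only if one of them is $1/k$, and two terminals with the same label are equally far from every third point. We write $\Dyes$ and $\Dno$ for the distributions obtained from $\nuy$ and $\nun$.

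\subsection{The gap between the optimal costs}

Call a label \emph{used} if some terminal carries it. The expected number of used special labels is $\sigma:=dP\bigl(1-(1-1/k)^k\bigr)\ge dP/2$.

\begin{lemma}\label{lem:gap}
Under $\Dyes$ we have $\st\le(1+2\delta)\sigma$ with probability at least $0.98$. Under $\Dno$ we have $\st\ge2(1-2\delta)\sigma$ with probability at least $0.98$.
\end{lemma}

\begin{proof}
Let $S$ count the used special labels, and let $S_0$ count those of weight $0$. Each is a sum of $dP$ indicators with nonpositive covariances. By Chebyshev's inequality, each is within $o(P)$ of its mean with high probability.

\emph{The \no{} case.} If $W_u=0$, then every row through $u$ has bit $0$, so a center to which $u$ is attached has no other label attached. The terminals labeled $u$, together with these centers, therefore form a set at distance $2$ from all other points. These sets are disjoint for different $u$, and a Steiner tree meets at least $S_0$ of them. Hence $\st\ge2(S_0-1)$, and $\Ex S_0\ge(1-\delta)\sigma$.

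\emph{The \yes{} case.} All weights are at least $1$. So we may assume that the rows with bit $1$ include a family $\mathcal H$ that contains each row independently with probability $1-e^{-\alpha}$. Let $U$ count the special labels that lie in no row of $\mathcal H$. Then $\Ex|\mathcal H|\le P\ln d$ and $\Ex U=dPe^{-\alpha P}=P$. Connect the terminals within each label, at total cost at most $1$. Join each used label covered by $\mathcal H$ to the common center of one such row, at cost $1$. At most $|\mathcal H|+U+P$ pieces remain, and we connect them at cost at most $2$ each. Thus
\[
  \st\le S+\bigl(1+2|\mathcal H|+U+2P\bigr).
\]
The bracket has mean at most $(2\ln d+4)P$. By \eqref{eq:d} and Markov's inequality, it is at most $\delta\sigma$ with probability at least $0.99$.
\end{proof}

\section{What a short run can see}\label{sec:see}

Fix a deterministic algorithm that makes at most $q$ queries, whatever answers it receives. A query $\{x,y\}$ is a \emph{hit} for the terminal $x$ if $y$ is a terminal with the same label, or if $y$ is a center of a row that contains the label of $x$. A query at $x$ that is not a hit is answered $2$. A special label is \emph{noticed} once a terminal carrying it has had a hit.

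\subsection{Few labels are noticed}

\begin{lemma}\label{lem:noticed}
Under either distribution, the expected number of noticed labels is at most $4dq/k$.
\end{lemma}

\begin{proof}
Fix a terminal $x$, and condition on all hidden data except the label of $x$. This fixes every distance that does not involve $x$. Consider the run in which all queries at $x$ are answered $2$. Suppose it makes $t$ queries at $x$, and let $F_j$ be the set of labels for which the $j$-th of them would be a hit for $x$. Each $F_j$ is a row, a single label, or empty. Since $k\ge dP$, it contains the label of $x$ with probability at most $1/P$.

The real run follows this run until the first hit for $x$. So $x$ has a hit exactly when its label lies in $F_1\cup\dots\cup F_t$, and
\[
  \Prob[\,x\text{ has a special label and a hit}\,]\le\frac{d\min(t,P)}k .
\]
On the other hand, for $j\le t$ the real run makes the $j$-th query at $x$ with probability at least $1-(j-1)/P$. It therefore makes at least $\min(t,P)/2$ queries at $x$ in expectation. So the probability displayed above is at most $2d/k$ times the expected number of queries at $x$. Remove the conditioning and sum over $x$, noting that each query has two ends.
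\end{proof}

\subsection{Few noticed labels reveal almost nothing}

Put $E:=J/(4eM)$, and let $D$ be the largest integer with
\begin{equation}\label{eq:D}
  \alpha\sqrt{2DP\mu^{d-1}}\le E .
\end{equation}
Since $E=\Theta(1/\log n)$, we have $D=\Theta(\sqrt n/\log^2n)$. The \emph{stopped run} halts just before any query that would raise the number of noticed labels above $D$. The \emph{transcript} of a run is its list of queries and answers.

\begin{lemma}\label{lem:stopped}
The transcripts of the stopped run under $\Dyes$ and $\Dno$ are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
The labels of the terminals have the same law in both cases, and we condition on them.

\emph{Few bits are read.} We simulate the stopped run while reading the bits $Y_H$ only when needed. The first time a label $u\in H$ has a hit at a center of $H$, we draw the center of $H$ to which $u$ is attached. Because of the shift, this center is uniform and independent of $Y_H$. It determines all answers at the centers of $H$ until a second label of $H$ has a hit at one of them. Only then do we read $Y_H$, which determines the remaining attachments.

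A row whose bit is read thus contains two noticed labels. Fix any special label $u$. Every such row through $u$ contains a noticed label other than $u$, and the rows through $u$ are disjoint apart from $u$. So at most $D$ rows through $u$ have their bits read.

\emph{Changing one weight.} We pass from $\Dno$ to $\Dyes$ in $dP$ steps, changing the law of one weight $W_u$ at each step. It suffices to show that one step changes the law of the transcript by at most $2/n$.

For a row $H\ni u$ let $\Pi_H:=\prod_{u'\in H\setminus\{u\}}W_{u'}$. The $P$ variables $\Pi_H^2$ are independent, lie in $[0,M^{2d}]$, and have mean at most $\mu^{d-1}$. Since $M$ is polylogarithmic, Hoeffding's inequality gives $\sum_{H\ni u}\Pi_H^2\le2P\mu^{d-1}$ except with probability at most $1/n$. Condition on all weights other than $W_u$, and assume that this inequality holds. By Cauchy--Schwarz and \eqref{eq:D}, any $D$ rows through $u$ satisfy $\sum\alpha\Pi_H\le E$.

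We can now generate the bits of the rows through $u$ from one Poisson process of rate $W_u$ on $[0,E]$. To read $Y_H$, take the next unused interval of length $\alpha\Pi_H$, and set $Y_H=1$ if it contains a point. Nothing else in the simulation depends on $W_u$. Given the number $N$ of points, their positions do not depend on $W_u$ either. So it remains to compare the two laws of $N$. We have
\[
  \Prob[N=i]=\sum_{l\ge0}\frac{(-1)^lE^{i+l}}{i!\,l!}\,\Ex\bigl[W_u^{i+l}\bigr].
\]
The terms with $i+l\le J$ are the same under $\nuy$ and $\nun$. The distance between the two laws is therefore at most
\[
  \sum_{j>J}\frac{(2EM)^j}{j!}\le\sum_{j>J}\Bigl(\frac{2eEM}{J}\Bigr)^j=2^{-J}\le\frac1n. \qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The term $k\sqrt n/\log^2n$.} Suppose $k\ge dP$, and consider a deterministic algorithm that makes $q\le kD/(400d)$ queries. By Lemma~\ref{lem:noticed} and Markov's inequality, the stopped run differs from the full run with probability at most $0.01$ under either distribution. By Lemma~\ref{lem:stopped}, the full transcripts are then at total variation distance at most $0.03$. So if a fair coin chooses between $\Dyes$ and $\Dno$, no function of the transcript guesses the coin with probability above $0.515$.

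Guess \yes{} when the output is at most $(2-\eta)(1+2\delta)\sigma$. This number is less than $2(1-2\delta)\sigma$, because $\eta=8\delta$. The guess is therefore right whenever the output is a $(2-\eta)$-estimate and the bound of Lemma~\ref{lem:gap} holds. It follows that the output is a $(2-\eta)$-estimate with probability at most $0.535<2/3$. Averaging over the random bits extends this to randomized algorithms, which hence need $\Omega(kD)=\Omega(k\sqrt n/\log^2n)$ queries.

\emph{The term $n$.} This part is standard. If all distances are $2$, then $\st=2(k-1)$. If one random non-terminal is moved to distance $1$ from every terminal, then $\st\le k$. For $k>2/\eta$ the ratio exceeds $2-\eta$. A run of $q$ queries touches the moved point with probability at most $2q/(n-k)$, so $\Omega(n)$ queries are needed. This also covers the case $k<dP$, in which $k\sqrt n=O(n)$.
\end{proof}

\section{A matching algorithm}\label{sec:upper}

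In this section $\eps$ is a small absolute constant, and $\Lambda\in[L,2L]$ is given by Proposition~\ref{prop:cs}. We will distinguish the case $\st\le0.54L$ from the case in which $\st$ is very close to $L$.

For $X\subseteq V$, let $c_X(\tau)$ be the number of components of $T$ when two terminals are joined if they are within $\tau$ of each other, or within $\tau$ of a common point of $X$. The \emph{gain} of $X$ is
\[
  g(X):=\int_0^\infty\bigl(c(\tau)-c_X(\tau)\bigr)\,d\tau-\sum_{v\in X}w(v,T).
\]

\begin{lemma}\label{lem:gain}
Every $X$ has $g(X)\le L-\st$. Some $X$ with $|X|\le k$ has $g(X)\ge L-\frac53\st$.
\end{lemma}

\begin{proof}
Terminals in $X$ do not affect $g(X)$, so assume there are none. Take the graph on $T\cup X$ formed by all edges with a terminal end. At threshold $\tau$ it has $c_X(\tau)+|\{v\in X:w(v,T)>\tau\}|$ components. By \eqref{eq:mst}, its minimum spanning tree weighs $L-g(X)$, which proves the first claim. For the second, take the non-terminals of the tree in Proposition~\ref{prop:restricted}(a).
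\end{proof}

\subsection{Nets and cells}

The \emph{levels} are the numbers $\tau=(1+\eps)^{-i}\Lambda$, for integers $i\ge0$, that are at least $\eps\Lambda/k$. There are $O(\log n)$ levels, and we call the smallest one $\tau_{\min}$. Put $A_\tau:=\Lambda/\tau$.

Order $T$ at random. For a level $\tau$ let $\rho:=\eps\tau/\lceil4\log_2n\rceil$. The \emph{net} $N_\tau$ consists of the terminals $x$ that come first in $B(x,\rho)\cap T$. The \emph{net test} decides whether $x\in N_\tau$ by scanning $T$ in order until it meets this ball. Let $q_\tau(x)$ be its number of queries.

\begin{lemma}\label{lem:net}
With high probability, the following holds at every level. Each terminal is within $\eps\tau$ of $N_\tau$, we have $|N_\tau|=\tO(A_\tau)$, and $\sum_{x\in T}q_\tau(x)=\tO(kA_\tau)$.
\end{lemma}

\begin{proof}
Fix $x$, and let $B_j:=B(x,j\rho)\cap T$. If the first point of $B_{j+1}$ lies in $B_j$, then it is a net point. These events are independent for different $j$, and have probabilities $|B_j|/|B_{j+1}|$. At most $\log_2n$ of these probabilities are below $1/2$. So some event with $j<\lceil4\log_2n\rceil$ occurs, except with probability at most $n^{-3}$. This proves the first claim. The second holds because net points are more than $\rho$ apart.

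With high probability, $q_\tau(x)=O\bigl(k\log n/|B(x,\rho)\cap T|\bigr)$ for all $x$ and $\tau$. We can split $T$ into at most $1+4L/\rho$ parts of diameter at most $\rho$. Each part contributes at most $1$ to $\sum_x1/|B(x,\rho)\cap T|$, and the third claim follows.
\end{proof}

We condition on this event. If $A_\tau\le\sqrt n$, we compute $N_\tau$ with $\tO(k\sqrt n)$ queries, set $T_\tau:=N_\tau$, and reset $q_\tau$ to $0$. Otherwise we set $T_\tau:=T$. With $k_\tau:=|T_\tau|$, both cases give
\begin{equation}\label{eq:unit}
  k_\tau=\tO\bigl(A_\tau(1+k/\sqrt n)\bigr),\qquad \sum_{x\in T_\tau}q_\tau(x)=\tO(k_\tau A_\tau).
\end{equation}

Join two points of $N_\tau$ if they are within $(1+3\eps)\tau$. For each component of this graph, the terminals within $\eps\tau$ of it form a \emph{cell} of level $\tau$. We give the cell \emph{weight} $\eps\tau$, and write $\wt(\cdot)$ for the total weight of a set of cells. The cells of one level partition $T$. Each $(1+\eps)\tau$-component lies in one cell, and each cell lies in one $(1+3\eps)\tau$-component.

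We \emph{explore} a cell from one of its net points by breadth-first search. Each net point found is queried against all of $T_\tau$, and each point of $T_\tau$ within $(1+3\eps)\tau$ of a net point found is given the net test once. This reveals the net points of the cell and its intersection with $T_\tau$. The cost does not depend on the starting point.

Call the cell \emph{small} if this cost is at most $sk_\tau$, where $s$ is a large enough power of $\log n$. A small cell has at most $s$ net points. The cost of any cell is at most the sum of $q_\tau(x)+k_\tau\mathbf 1[x\in N_\tau]$ over the points $x\in T_\tau$ of its $(1+3\eps)\tau$-component. By \eqref{eq:unit}, this sum exceeds $sk_\tau$ for only $\tO(A_\tau)/s$ components. So we can choose $s\ge\log^2n$ such that
\begin{equation}\label{eq:small}
  \#\{\text{small cells of level }\tau\}\ \ge\ c\bigl((1+3\eps)\tau\bigr)-A_\tau/\log^2n .
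\end{equation}

\subsection{Hitting sets measure the gain}

Let $h:=\lceil\log_{1+\eps}(1/\eps)\rceil$, and number the levels $0,1,2,\dots$ in increasing order. The $j$-th \emph{window} consists of the levels with numbers in $[jh,(j+2)h)$. Any $h$ consecutive levels lie in a common window, and windows of the same parity are disjoint.

A point $v\in V$ is \emph{adjacent} to a cell of level $\tau$ if it is within $\tau$ of a net point of that cell. Fix a window $I$, and let $a=a_I$ be its smallest level. Let $S_v$ be the set of small cells that are adjacent to $v$ and have their level in $I$.

\begin{definition}
A set $F\subseteq S_v$ is a \emph{bundle} of $v$ if
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=2.8em,itemsep=0pt]
\item $\wt(F)\ge w(v,T_a)+\eps a$, and
\item for each level $\tau$ that occurs in $F$, some point of $T_\tau\cap B(v,\tau)$, called a \emph{head}, lies in no level-$\tau$ cell of $F$.
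\end{enumerate}
A \emph{hitting set} for $I$ is a set of small cells with levels in $I$ that meets every bundle of every point.
\end{definition}

\begin{lemma}\label{lem:heavy}
If $Z_I$ is a hitting set for each window $I$, then $\sum_I\wt(Z_I)\ge L-\frac53\st-O(\eps)L$. The constant in $O(\eps)$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Take the set $X$ from the second claim of Lemma~\ref{lem:gain}. It satisfies
\[
  \int_0^\infty(c_X-1)+\sum_{v\in X}w(v,T)\le\tfrac53\st\le2L .
\]
At level $\tau$, form the bipartite adjacency graph between all cells of that level and the points $v\in X$ with $w(v,T)>\eps\tau$. At most $c_X((1-\eps)\tau)$ of its components contain a cell. To see this, consider two terminals within $(1-\eps)\tau$ of some $v\in X$. If $w(v,T)>\eps\tau$, then both their cells are adjacent to $v$. Otherwise both terminals are within $\tau$ of the terminal nearest to $v$, so they lie in the same cell.

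In each such component choose a spanning tree rooted at a cell, and \emph{give} every small cell other than the root to its parent. By \eqref{eq:small} and \eqref{eq:mst}, the cells given out at all levels have total weight at least
\[
  \sum_\tau\eps\tau\Bigl(c\bigl((1+3\eps)\tau\bigr)-c_X\bigl((1-\eps)\tau\bigr)-\frac{A_\tau}{\log^2n}\Bigr)
  \ \ge\ \frac L{1+3\eps}-k\tau_{\min}-\frac{1+\eps}{1-\eps}\int_0^\infty(c_X-1)-o(L).
\]
The right side is at least $L-\int_0^\infty(c_X-1)-O(\eps)L$.

Suppose $v$ is given some cell. All levels at which this happens lie in $[w(v,T),\,w(v,T)/\eps)$. Choose a window $I$ that contains every level in this interval. Then $a_I\le\max\{(1+\eps)w(v,T),\tau_{\min}\}$. The cells that are given to $v$ and lie outside $Z_I$ satisfy (B2), since at each level the parent cell of $v$ supplies a head. They do not form a bundle, so they weigh less than $w(v,T_{a_I})+\eps a_I\le w(v,T)+2\eps a_I$. The sum of these bounds over $v\in X$ is at most $\sum_vw(v,T)+O(\eps)L$. Every other cell that was given out lies in some $Z_I$, and the lemma follows.
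\end{proof}

We now fix $\eps$ so that the error term in Lemma~\ref{lem:heavy} is at most $0.01L$. From here on, constants may depend on $\eps$.

\begin{lemma}\label{lem:light}
There is a constant $r$, and for each window $I$ a hitting set $C_I$, such that $|S_v\setminus C_I|\le r$ for every $v$ and $\sum_Ia_I|C_I|=O(L-\st)$.
\end{lemma}

\begin{proof}
Fix $I$, and put $r_0:=\lceil(1+\eps)^{2h}/\eps\rceil+2$ and $r:=r_0+2h$. If $S_v\ne\varnothing$, then $w(v,T_a)\le(1+\eps)^{2h}a+\eps a$, so any $r_0$ cells of $S_v$ satisfy (B1). Hence every bundle contains a bundle of at most $r_0$ cells. Also, any $r$ cells of $S_v$ contain a bundle: discard one cell at each level that occurs, and take the head from it.

Choose a maximal family $\mathcal F_I$ of disjoint bundles with at most $r_0$ cells each, and let $C_I$ be its union. Then $C_I$ is a hitting set, $|S_v\setminus C_I|\le r$, and $|C_I|\le r_0|\mathcal F_I|$.

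Fix heads for the bundles of $\mathcal F_I$. Mark each bundle with probability $1/2$. Keep a marked bundle if, at each of its levels, the cell of its head belongs to no marked bundle. Each bundle is kept with probability at least $2^{-2h-1}$, and we fix an outcome in which at least this fraction is kept. Let $X_I$ be the set of points whose bundles were kept.

Let $\tau\in I$ and $\theta\in[\tau,(1+\eps)\tau)$. At threshold $\theta$, each level-$\tau$ cell of a kept bundle is joined through $X_I$ to a cell that is in no kept bundle. These joins form a forest on the cells, and hence on the $\theta$-components, which refine the cells. So $c(\theta)-c_{X_I}(\theta)$ is at least the number of level-$\tau$ cells in kept bundles.

Now let $X$ be the union of the sets $X_I$ over all windows of one parity. These windows use disjoint ranges of $\theta$, and $c_X\le c_{X_I}$. Integrating and applying (B1), we get $g(X)\ge\sum_I2^{-2h-1}|\mathcal F_I|\,\eps a_I$, where the sum is over that parity. Lemma~\ref{lem:gain} bounds the left side by $L-\st$.
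\end{proof}

\subsection{Peeling on a budget}

The next lemma finds a hitting set locally. Let $U$ be a finite set of \emph{tokens}. Each $v\in V$ has a set $S_v\subseteq U$ and a family of nonempty subsets of $S_v$, its \emph{bundles}. Assume that we can test whether a given token lies in $S_v$ with $s$ queries. Assume also that a deterministic procedure \emph{opens} $v$, that is, lists $S_v$ and its bundles, with $o_v$ queries. The numbers $o_v$ need not be known in advance.

\begin{lemma}\label{lem:peel}
For every $Q\ge sn\log^2n$ there is a random set $Z\subseteq U$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $Z$ meets every bundle.
\item With high probability, the membership of any given token in $Z$ can be decided with $2Q$ queries.
\item If $C\subseteq U$ meets every bundle and $|S_v\setminus C|\le r$ for all $v$, where $r\ge1$, then
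\[
  \Ex|Z|=O\Bigl(r^2|C|+\frac rQ\sum_vo_v\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J:=\lceil\log_2n\rceil$. For $0\le j\le J$ put $p_j:=2^{j-J}$, and let $V_j$ contain each point with probability $p_j$, all choices being independent. We define sets $U=U_0\supseteq U_1\supseteq\dots\supseteq U_{J+1}$. Call $v$ \emph{active in round $j$} if it has a bundle inside $U_j$, and put
\[
  y_v^j:=\frac{o_v}Q+\sum_{\substack{i<j\\ v\text{ active in round }i}}p_i\,|S_v\cap U_i| .
\]
For a token $t$ let $\Gamma(t):=\{v:t\in S_v\}$. We obtain $U_{j+1}$ from $U_j$ by removing every token $t$ for which
\[
  \text{(i) some $v\in V_j\cap\Gamma(t)$ is active in round $j$,}\qquad\text{or}\qquad
  \text{(ii) }\sum_{v\in V_j\cap\Gamma(t)}y_v^j>\frac{p_j}2 .
\]
Let $Z:=U\setminus U_{J+1}$. Since $V_J=V$, rule (i) gives (a).

\emph{Proof of} (b). With high probability, $s|V_j|\le Qp_j/2$ for all $j$. We show by induction that, given $t\in U_j$, we can decide whether $t\in U_{j+1}$ with $Qp_j$ queries. Half of this budget finds $V_j\cap\Gamma(t)$. For each $v$ in this set, we first open $v$. Then, for $i=0,\dots,j-1$ and as long as $v$ is active in round $i$, we apply the round-$i$ procedure to each token of $S_v\cap U_i$, charging $Qp_i$ for each call. This tells us whether $v$ is active in round $j$. Including the opening, the charge for $v$ is exactly $Qy_v^j$. If the total charge is about to exceed $Qp_j/2$, we stop, because then (ii) holds. Summing over the rounds gives $2Q$.

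\emph{Proof of} (c). Fix a token $t$. If $t\in U_j$, let $b_j(t)$ be the number of points of $\Gamma(t)$ that are active in round $j$. Otherwise let $b_j(t):=0$. Condition on $V_0,\dots,V_{j-1}$, and put $z:=p_jb_j(t)$. A token $t\in U_j$ survives round $j$ with probability at most $e^{-z}$, and $b_{j+1}(t)\le b_j(t)$. So, conditionally,
\[
  \Ex[p_{j+1}b_{j+1}(t)]\le2ze^{-z}\le2(1-e^{-z})\le2\Prob[\,t\text{ is removed in round }j\,].
\]
A token is removed at most once, and $p_0b_0(t)\le1$. Hence $\Ex\sum_jp_jb_j(t)\le3$.

If $v$ is active in round $j$, then $S_v\cap U_j$ meets $C$, and so $|S_v\cap U_j|\le(r+1)|S_v\cap U_j\cap C|$. Writing $y_v:=y_v^{J+1}$ and summing the previous bound over $t\in C$, we get
\begin{equation}\label{eq:load}
  \Ex\sum_vy_v\le\frac1Q\sum_vo_v+3(r+1)|C| .
\end{equation}
Rule (i) removes at most $\Ex\sum_vy_v$ tokens in expectation, by the definition of $y_v$.

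For rule (ii), fix $t\notin C$, and put $Y^j:=\sum_{v\in\Gamma(t)}y_v^j$ and $Y:=Y^{J+1}$. Condition on $V_0,\dots,V_{j-1}$, which fixes the numbers $z_v:=\min(1,y_v^j/p_j)$. If (ii) holds, then $\sum_{v\in V_j\cap\Gamma(t)}z_v>1/2$. This sum has mean at most $Y^j$ and variance at most $\sum_{v\in\Gamma(t)}p_jz_v^2$. So when $Y^j\le1/4$, Chebyshev's inequality bounds the probability of (ii) by $16\sum_{v\in\Gamma(t)}p_jz_v^2$. In every outcome we have $p_jz_v^2\le\min(p_j,y_v^2/p_j)$, and the sum of these minima over $j$ is at most $4y_v$. Therefore
\[
  \Prob[\,t\text{ is removed by (ii)}\,]\le\Prob[Y>1/4]+64\Ex Y\le68\Ex Y .
\]
Each $v$ lies in $\Gamma(t)$ for at most $r$ tokens $t\notin C$. Altogether $\Ex|Z|\le|C|+(1+68r)\Ex\sum_vy_v$, and \eqref{eq:load} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Crowded cells.}
For each level $\tau$, draw a sequence of $\lfloor A_\tau/s\rfloor$ independent uniform points of $V$. A terminal $x$ is \emph{crowded} at level $\tau$ if the sequence meets $B(x,\tau)$. We test this by scanning the sequence up to the first such point. With high probability, for all $x$ and $\tau$, the test costs $O(n\log n/|B(x,\tau)|)$ queries, and every uncrowded $x$ has $|B(x,\tau)|=\tO(n/A_\tau)$. We condition on this event.

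A small cell is \emph{crowded} if one of its net points is. Such a cell is adjacent to a sampled point. So, for a window $I$ with smallest level $a$, at most $O(A_a/s)$ crowded cells lie outside the set $C_I$ of Lemma~\ref{lem:light}.

\paragraph{Opening a point.}
We apply Lemma~\ref{lem:peel} to the uncrowded small cells of $I$ and to the bundles that consist of such cells. To open $v$, we do the following at each level $\tau\in I$. Query $v$ against $T_\tau$, and test each $x\in T_\tau\cap B(v,\tau)$ for being crowded. If $x$ is uncrowded, give it the net test. If it is a net point, explore its cell, giving up after $sk_\tau$ queries. If the cell is small, test all its net points for being crowded. This finds the uncrowded cells of $S_v$ together with their intersections with $T_\tau$, which is enough to check (B1) and (B2).

Summed over all $v$, the cost at level $\tau$ is at most
\[
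  nk_\tau+k_\tau\cdot O(n\log n)+\tO\Bigl(\frac n{A_\tau}\Bigr)\Bigl(\sum_{x\in T_\tau}q_\tau(x)+|N_\tau|\,(sk_\tau+A_\tau)\Bigr).
\]
By \eqref{eq:unit}, this is $A_\tau\cdot\tO(n+k\sqrt n)$. So we can choose $Q=\tO(n+k\sqrt n)$ large enough that Lemma~\ref{lem:peel} applies and $\sum_vo_v/Q\le A_a/\log^2n$.

Let $Z_I$ consist of the resulting set $Z$ and all crowded cells of $I$. It is a hitting set, and $\Ex|Z_I|=O(|C_I|+A_a/\log^2n)$. Put $\Xi:=\sum_I\wt(Z_I)$. By Lemmas~\ref{lem:heavy} and~\ref{lem:light}, there is an absolute constant $K\ge1$ with
\begin{equation}\label{eq:Xi}
  \Xi\ge0.99L-\tfrac53\st,\qquad \Ex\Xi\le K(L-\st)+o(L).
\end{equation}

\paragraph{Estimating $\Xi$.}
Fix $I$ and $\tau\in I$. A trial picks a uniform $x\in T_\tau$, and succeeds if $x$ is the first net point of a level-$\tau$ cell in $Z_I$. From $t$ trials we get an unbiased estimate of the number of these cells, with variance at most $k_\tau|N_\tau|/t$. Some $t=\tO(1+k_\tau/A_\tau)$ makes the standard deviation at most $A_\tau/\log^2n$. Summing over $I$ and $\tau$, we obtain $\Xi$ up to an error of $o(L)$ with high probability.

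By \eqref{eq:unit}, the net tests in these trials cost $\tO(k)$ queries in expectation. Only $\tO(1)$ trials are expected to pass the net test, and each of those costs $O(Q)$ further queries. We abort if the total exceeds $100$ times the resulting bound on its expectation.

\paragraph{The output.}
Let $\gamma:=1/(1000K)$, and let $\Lambda$ have been computed with accuracy $1+\gamma/2$. If the estimate of $\Xi$ is at least $0.05\Lambda$, output $(1-\gamma)\Lambda$. Otherwise output $\Lambda$.

If $\st\le0.54L$, then $\Xi\ge0.09L$ by \eqref{eq:Xi}, and we give the first output. If $\st\ge(1-\gamma)L$, then \eqref{eq:Xi} and Markov's inequality give $\Xi\le0.02L$ with probability at least $0.9$, and we give the second output. So, with probability at least $2/3$ overall, one of two things happens. Either we give the first output, and $\st\le(1-\gamma)\Lambda\le(2-\gamma)\st$. Or we give the second output, and $\st\le\Lambda\le1.9\,\st$. This proves the theorem with $\eta_0=\gamma$. \qed

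\section{The threshold at \texorpdfstring{$5/3$}{5/3}}\label{sec:threshold}

Let $\xi>0$ be a small absolute constant, to be fixed at the end, and put $\Delta:=n^\xi$. The exponents hidden in $\Delta^{O(1)}$ will depend on neither $\xi$ nor $\eps$. Compute $\Lambda\in[L,2L]$, choose $i$ uniformly from $\{1,\dots,\lfloor\log_2\Delta\rfloor\}$, and set $\theta:=2^i\Delta\Lambda/n$. Thus $\Delta\Lambda/n\le\theta\le\Delta^2\Lambda/n$.

\subsection{Splitting the instance}

Let $\low$ be the minimum, over forests in $V$ that contain all terminals, of the weight of the forest plus $\theta$ times its number of trees.

Greedily build a maximal set $N$ of terminals with pairwise distances above $\theta/4$, querying each chosen point against all of $V$. This takes $n|N|=O(n^2/\Delta)$ queries. Call a pair of terminals \emph{free} if its distance is at most $\theta$. Let $\high$ be the least weight of a set of edges, each with an end in $N$, that connects $N$ when the free pairs inside $N$ are added. The queries already made determine $\high$.

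\begin{lemma}\label{lem:split}
We always have $\st\le\low+\high$. For every fixed $\eps>0$, with high probability $\frac53\low+\high\le(\frac53+\frac\eps2)\,\st$.
\end{lemma}

\begin{proof}
Take the union of the two optimal solutions. Every terminal outside $N$ forms a free pair with a point of $N$, so adding all free pairs connects $T$. The number of free pairs actually needed is less than the number of trees in the solution for $\low$, and each of these trees has already paid $\theta$. This proves the first claim.

Take a $\kappa$-restricted tree of weight at most $(1+\eps/4)\st$, where $\kappa$ depends only on $\eps$. Call a full component \emph{long} if it weighs more than $\theta/2$, and \emph{short} otherwise. Let $b$ be the number of long components. A component of weight $x$ contributes at most $4x/\lfloor\log_2\Delta\rfloor$ to $\Ex[\theta b]$. So $\theta b=o(L)$ with high probability, and also $\theta=o(L)$.

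The short components split $T$ into at most $1+\kappa b$ connected pieces. Hence $\low$ is at most their weight plus $o(L)$. Next, move each terminal to its nearest point of $N$. The leaves of a short component then become pairwise equal or free. By Proposition~\ref{prop:restricted}(a), the moved leaves of a long component of weight $x$ can be connected at cost at most $\frac53(x+\kappa\theta/4)$ by edges with an end in $N$. Hence $\high$ is at most $\frac53$ times the weight of the long components, plus $o(L)$.
\end{proof}

It remains to estimate $\low$ within a factor $5/3$ and an additive error of $o(L)$.

\subsection{Reducing the degree}

Draw a sequence $X$ of $\lceil n/\Delta^3\rceil$ independent uniform points. To test whether $w(v,u)<w(v,X)$, we scan $X$ until we meet $B(v,w(v,u))$. The expected length of this scan is at most $n/|B(v,w(v,u))|$. For fixed $v$, the sum of these bounds over $u$ is $O(n\log n)$.

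Call $u$ \emph{popular} if the scans for all $v$ have total length above $n\Delta^3$. This can be decided with $O(n\Delta^3)$ queries. Let $R$ consist of $X$ and all popular points. Then $\Ex|R|=O(n\log n/\Delta^3)$. With high probability, $\theta|R|\le\Lambda/\sqrt\Delta$, and each $v$ has only $O(\Delta^3\log n)$ points at distance less than $w(v,X)$. We condition on both events.

Put $\rho(v):=\min\{\theta,w(v,R)\}$. We can compute $\rho(v)$ with $n\Delta^{O(1)}$ queries, by reading all distances from $v$ and testing the points closer than $X$ for popularity. Let $G$ be the graph on $V$, with loops allowed, in which $u$ and $v$ are adjacent if
\[
  w(u,v)<\max\{\rho(u),\rho(v)\}.
\]
The points of $R$ are isolated in $G$. If $u\notin R$, then at most $\Delta^6$ points $v$ satisfy $w(v,u)<w(v,X)$, because each of them forces a full scan. So $G$ has maximum degree $\Delta^{O(1)}$, and $n\Delta^{O(1)}$ queries list the neighbors of a point, with their distances and values of $\rho$. We call this operation a \emph{probe}.

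Add a root $o$, and define
\[
  w'(v,o):=\rho(v),\qquad w'(u,v):=\min\{w(u,v),\,\rho(u)+\rho(v)\}.
\]
This is a pseudometric, since $\rho$ is $1$-Lipschitz. Let $T':=T\cup\{o\}$, and let $\st'$ be the Steiner tree cost of $T'$ under $w'$. Then
\begin{equation}\label{eq:rooted}
  \st'\le\low\le\st'+\theta|R| .
\end{equation}
For the first inequality, join each tree of the forest to $o$. For the second, route every edge with $w'<w$ through $o$, and make each point of $R$ a tree at cost $\theta$. Each edge to $o$ then either pays $\theta$ for a new tree or can be replaced by an edge of the same weight to $R$.

From now on all weights refer to $w'$. Let $\beta>0$ be a small absolute constant, and put $\kappa_0:=2^{\lceil1/\beta\rceil}$. A full component for $T'$ is \emph{local} if it has at most $\kappa_0$ leaves and all its edges not incident to $o$ are edges of $G$. The local components with a given leaf in $T$ number $\Delta^{O(1)}$, and can be listed with $\Delta^{O(1)}$ probes.

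\begin{lemma}\label{lem:local}
Some tree on $T'$ of weight at most $(1+\beta)\st'$ consists of local components.
\end{lemma}

\begin{proof}
Among the lightest $\kappa_0$-restricted trees, take one with the fewest edges not incident to $o$, and root it at $o$. Proposition~\ref{prop:restricted}(b) bounds its weight. Suppose a vertex $v$ has a parent $u\ne o$ with $w'(u,v)\ge\rho(v)$. Make $o$ the parent of $v$ instead, and shortcut $u$ if it is a non-terminal that now has degree two. The tree stays $\kappa_0$-restricted, gets no heavier, and has fewer edges not incident to $o$. This is a contradiction. So every such edge has $w'(u,v)<\rho(v)$, which forces $w(u,v)<\rho(v)$.
\end{proof}

\subsection{Two greedy phases}

For each local component $K$, fix a forest of weight $\ell(K)$ that connects each inner vertex to exactly one leaf. Contracting this forest leaves a tree on the leaves of $K$. Its edges, which keep their weights, are the \emph{links} of $K$. They weigh $w'(K)-\ell(K)$ in total.

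We grow a collection $\mathcal K$ of local components, starting from the empty collection. In this section the \emph{levels} are all integer powers of $1+\beta$. The \emph{classes} of level $\tau$ are the components of the graph on $T'$ formed by the pairs, and the links of $\mathcal K$, of weight at most $\tau$. A class of level $\tau$ has weight $\beta\tau$. Let $m(\mathcal K)$ be the total weight of all classes that do not contain $o$.

By \eqref{eq:mst}, $m(\mathcal K)$ is between $1$ and $1+\beta$ times the weight of a minimum spanning tree on $T'$ that may use the links. Adding back the contracted forests turns such a tree into a connected graph containing $T'$. Hence
\begin{equation}\label{eq:valid}
  \st'\le m(\mathcal K)+\sum_{K\in\mathcal K}\ell(K),\qquad m(\varnothing)\le2(1+\beta)\st' .
\end{equation}
A class is \emph{small} if it avoids $o$ and has at most $\Delta^3$ terminals. Only levels below $\theta$ have classes that avoid $o$. So the classes that avoid $o$ and are not small weigh $O(\theta n/\Delta^3)=O(\Lambda/\Delta)$ in total.

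The \emph{levels of $K$} are the $O_\beta(1)$ levels in $[\beta w'(K)/\kappa_0,\ w'(K))$. A class at one of these levels is \emph{touched} by $K$ if it contains a leaf of $K$. For $\lambda\in[1,2]$, a \emph{$\lambda$-bundle} of $K$ is a nonempty set $F$ of small classes touched by $K$ such that
\begin{itemize}[itemsep=0pt]
\item $F$ weighs at least $\lambda\,\ell(K)$, and
\item at each level $\tau$, every class of $F$ is connected to a class outside $F$ in the graph that the links of $K$ of weight at most $\tau$ form on the classes.
\end{itemize}

A \emph{$\lambda$-round} works as follows. Choose a maximal family of disjoint $\lambda$-bundles, and mark each of them with probability $1/2$. Keep a marked bundle of $K$ if no class touched by $K$ lies in another marked bundle. Add the components of the kept bundles to $\mathcal K$.

\begin{lemma}\label{lem:round}
A $\lambda$-round lowers $m(\mathcal K)$ by at least $\lambda$ times the total loss of the components added. The expected decrease is at least
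\[
  c_\beta\Bigl(m(\mathcal K)-\Bigl(\frac{1+\lambda}2+O(\beta)\Bigr)\st'-O(\Lambda/\Delta)\Bigr),
\]
where $c_\beta\in(0,1)$ depends only on $\beta$, and the constant in $O(\beta)$ is absolute.
\end{lemma}

\begin{proof}
Each class of a kept bundle becomes connected to a class that is in no kept bundle. So $m(\mathcal K)$ drops by at least the total weight of the kept bundles, which gives the first claim. A component touches $O_\beta(1)$ classes, so each bundle of the family is kept with probability at least some $c_\beta$. Let $Z$ be the union of the family. It meets every $\lambda$-bundle, and it remains to bound its weight from below.

Take the tree of Lemma~\ref{lem:local}. The links of its components form a spanning tree on $T'$, which we root at $o$. In each class that avoids $o$, pick a terminal of least depth, and charge the class to the link from that terminal to its parent. At each level, a link is charged at most once. Fix a component $K$ of the tree, and divide the small classes outside $Z$ that are charged to its links into three groups.
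\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item Classes whose level is below the weight of their link. These weigh at most $(1+\beta)(w'(K)-\ell(K))$.
\item Other classes whose level is below $\beta w'(K)/\kappa_0$. These weigh at most $(1+\beta)\beta\,w'(K)$.
\item The rest. The two ends of the charged link lie in different classes, so the level is less than $w'(K)$, and the class is touched by $K$. The link leads to a class whose least depth is smaller. Following charged links therefore eventually leaves the group. Since the group avoids $Z$, it is not a $\lambda$-bundle, and so it weighs at most $\lambda\ell(K)$.
\end{enumerate}
By Proposition~\ref{prop:restricted}(c), the three groups together weigh at most $(\frac{1+\lambda}2+O(\beta))w'(K)$. Summing over $K$ gives $m(\mathcal K)\le\wt(Z)+(\frac{1+\lambda}2+O(\beta))\st'+O(\Lambda/\Delta)$.
\end{proof}

We run $\lceil c_\beta^{-1}\ln(1/\beta)\rceil$ rounds with $\lambda=2$, and then the same number with $\lambda=\sqrt2$. Let $m_0$, $m_1$ and $m_2$ be the values of $m(\mathcal K)$ at the start, between the two phases, and at the end. Put
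\[
  \val:=m_2+\frac{m_0-m_1}2+\frac{m_1-m_2}{\sqrt2}
  =\frac{m_0}2+\Bigl(\frac1{\sqrt2}-\frac12\Bigr)m_1+\Bigl(1-\frac1{\sqrt2}\Bigr)m_2 .
\]
By \eqref{eq:valid} and the first claim of Lemma~\ref{lem:round}, we always have $\val\ge\st'$. By the second claim, $\Ex m_1\le\frac32\st'$ and $\Ex m_2\le\frac{1+\sqrt2}2\st'$, up to errors of $O(\beta)\st'+o(L)$. Therefore
\[
  \Ex[\val]\le\Bigl(\sqrt2+\frac14+O(\beta)\Bigr)\st'+o(L).
\]
Since $\sqrt2+\frac14<1.665$, we can fix $\beta$ so that the coefficient is at most $1.665$. Markov's inequality, applied to $\val-\st'$, shows that $\val\le\frac53\st'+o(L)$ with probability at least a positive absolute constant. The least value in $O(1)$ independent runs satisfies this bound with probability at least $0.9$.

\subsection{Proof of Theorem~\ref{thm:threshold}}

We claim that, after any constant number of rounds, the components of $\mathcal K$ with a given leaf $x\in T$ can be listed with $\Delta^{O(1)}$ probes. This is trivial at the start. Suppose it holds before some round.

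First, we can find the level-$\tau$ class of a terminal, or learn that it is not small, with $\Delta^{O(1)}$ probes. Use breadth-first search, and stop on reaching $o$ or more than $\Delta^3$ terminals. A terminal $y$ with $\rho(y)\le\tau$ is joined to $o$. If $\rho(y)>\tau$, then every terminal within $w'$-distance $\tau$ of $y$ is a neighbor of $y$ in $G$. The links at $y$ are available by assumption.

Next, form a graph whose vertices are the pairs $(K,F)$, where $F$ is a $\lambda$-bundle of $K$, and join two pairs if their bundles intersect. It has $n^{O(1)}$ vertices, and we pad it with isolated vertices to at least $n$. A small class has at most $\Delta^3$ terminals, each terminal is a leaf of $\Delta^{O(1)}$ local components, and each component has $O(1)$ bundles. So the graph has maximum degree $\Delta^{O(1)}$, and an adjacency list costs $\Delta^{O(1)}$ probes. We take the maximal family of the round to be the maximal independent set of Proposition~\ref{prop:mis}. With high probability this is valid in all rounds. Whether a bundle is kept can then be decided by listing the bundles that contain a class touched by its component. This proves the claim for the next round.

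Now we estimate $m_0$, $m_1$ and $m_2$ in each run. The classes that are not small weigh $O(\Lambda/\Delta)$, and those with level below $\Lambda/n^2$ weigh $O(\Lambda/n)$. At each of the $O(\log n)$ remaining levels below $\theta$, sample $\Delta^7$ terminals, and test whether each is the first terminal of a small class. With high probability, this gives the number of small classes up to $n/\Delta^3$. We thus obtain the least value of $\val$ up to an error of $O(\Lambda/\Delta)$.

Add $2\Lambda/\sqrt\Delta$ to this estimate. By \eqref{eq:rooted}, the result lies between $\low$ and $\frac53\low+o(L)$ with probability at least $0.9-o(1)$. Adding $\high$ gives a $(5/3+\eps)$-estimate, by Lemma~\ref{lem:split}.

The number of queries is $O(n^2/\Delta)+n\Delta^{C}$, where $C$ is an absolute constant that does not depend on $\xi$. Taking $\xi:=1/(C+1)$ makes both terms $O(n^{2-\xi})$. \qed

\section*{AI Disclosure}
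This paper was written by an AI model. Its proofs have not been refereed or checked by a proof assistant.

\end{document}
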